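\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the long-time asymptotics for Smoluchowski's coagulation equation with diagonal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lauren\c{c}ot, Niethammer and Vel\'azquez proved that solutions of the coagulation equation with a diagonal kernel of homogeneity $\gamma<1$ are asymptotically periodic in self-similar variables. We give a short, elementary proof of their theorem. The cumulative mass is trapped, up to an arbitrarily small error, between two time translates of one self-similar solution, and these two barriers merge as time grows. No Lyapunov functional or compactness argument is needed. The method also gives existence and uniqueness of the self-similar profile.
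\end{abstract}

\section{Introduction}\label{S.intro}

In Smoluchowski's model, clusters of sizes $\xi$ and $\zeta$ merge at a rate $K(\xi,\zeta)$, and the size distribution $F$ evolves in time $\tau$ according to
\[
\partial_\tau F(\tau,\xi)=\frac12\int_0^\xi K(\xi-\zeta,\zeta)F(\tau,\xi-\zeta)F(\tau,\zeta)\,d\zeta
-F(\tau,\xi)\int_0^\infty K(\xi,\zeta)F(\tau,\zeta)\,d\zeta\,.
\]
For homogeneous kernels one asks whether $F$ becomes self-similar as $\tau\to\infty$. Self-similar solutions exist for many kernels \cite{EMR05,FL05}. Convergence is known in far fewer cases, among them the solvable kernels \cite{MP04} and small bounded perturbations of the constant kernel \cite{CT21}.

This paper concerns the diagonal kernel $K(\xi,\zeta)=\xi^{1+\gamma}\delta(\xi-\zeta)$ with $\gamma<1$, for which the equation reads
\begin{equation}\label{Feq}
\partial_\tau F(\tau,\xi)=\frac14\Big(\frac\xi2\Big)^{1+\gamma}F^2(\tau,\xi/2)-\xi^{1+\gamma}F^2(\tau,\xi)\,.
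\end{equation}
Leyvraz \cite{Ley05} constructed a self-similar solution with finite mass. Lauren\c{c}ot, Niethammer and Vel\'azquez \cite{LNV} then determined the long-time behaviour. Equation \eqref{Feq} splits into independent systems on the sets $\{2^k\xi:k\in\Z\}$, and on each of them the solution approaches the self-similar solution with the same mass. Their proof, the only one we know of, combines a Lyapunov functional of $L^1$ type, a tightness estimate, and a lower bound on the dissipation. That bound is obtained by compactness and a study of sign changes.

We replace these three steps by one comparison argument for the cumulative mass. A comparison principle of this kind already occurs in \cite[Lemma~3.3]{LNV}. The barrier there is a self-similar solution of larger mass, so it yields only tightness. Our observation is that translates in the \emph{original time} $\tau$ are better barriers. They have exactly the right mass, they bound the solution from both sides, and the translation becomes negligible as $\tau\to\infty$.

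Comparing mass functions with those of shifted source-type solutions is a classical device for the porous medium equation \cite{Vaz83}. See also \cite{LP84} for the role of source-type solutions in scalar conservation laws, and \cite{HNV} for the link between the diagonal kernel and the Burgers equation.

\section{Main results}\label{S.results}

\subsection{Reformulation of the problem}

We use the variables of \cite{LNV}. Let $\alpha:=(1-\gamma)\ln2>0$ and
\begin{equation}\label{variables}
\xi=2^\eta\,,\quad \tau=e^{\alpha t}\,,\quad x=\eta-t\,,\quad
G(\tau,\eta)=\xi^{1+\gamma}F(\tau,\xi)\,,\quad h(t,x)=\alpha\tau\,G(\tau,\eta)\,.
\end{equation}
In terms of $G$ and $h$, equation \eqref{Feq} takes the forms
\begin{align}
\partial_\tau G(\tau,\eta)&=e^{-\alpha}G^2(\tau,\eta-1)-G^2(\tau,\eta)\,,\label{Geq}\\
\partial_t h(t,x)&=\partial_xh(t,x)+\alpha h(t,x)+e^{-\alpha}h^2(t,x-1)-h^2(t,x)\,.\label{heq}
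\end{align}
The initial condition $h(0,\cdot)=h_0$ becomes $G(1,\cdot)=h_0/\alpha$. As in \cite{LNV}, equation \eqref{heq} is understood along characteristics: $G$ is $C^1$ in $\tau$, is bounded on $[1,T]\times\R$ for every $T$, and satisfies \eqref{Geq}. Existence and uniqueness are checked in Lemma~\ref{L.solution}.

Equation \eqref{Geq} couples only points of the same \emph{fibre} $\theta+\Z$, $\theta\in[0,1)$. We represent a nonnegative $h_0\in L^\infty(\R)$ by a bounded nonnegative Borel function. Another choice of representative affects only a null set of fibres.

Self-similar solutions of \eqref{Feq} are the steady states of \eqref{heq}, which satisfy
\begin{equation}\label{stat}
\bar h'(x)+\alpha\bar h(x)+e^{-\alpha}\bar h^2(x-1)-\bar h^2(x)=0\,,\qquad x\in\R\,.
\end{equation}

\begin{definition}
A \emph{profile} is a nonnegative solution $\bar h\in C^1(\R)$ of \eqref{stat} with mass $\int_\R e^{\alpha x}\bar h(x)\,dx=1$.
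\end{definition}

\subsection{Main results}

The initial mass of a fibre, and the label of the fibre through $(t,x)$, are
\[
m_0(\theta):=\sum_{k\in\Z}e^{\alpha(k+\theta)}h_0(k+\theta)\,,\qquad
\Theta(t,x):=t+x-\lfloor t+x\rfloor\,.
\]

\begin{theorem}\label{thm1}
Let $\bar h$ be any profile. Let $h_0\in L^\infty(\R)$ be nonnegative with $m_0\in L^1(0,1)$, and let $h$ solve \eqref{heq} with $h(0,\cdot)=h_0$. Then, with $\mu(t,x):=\alpha^{-1}\ln m_0(\Theta(t,x))$,
\[
\lim_{t\to\infty}\int_\R e^{\alpha x}\big|h(t,x)-\bar h\big(x-\mu(t,x)\big)\big|\,dx=0\,.
\]
Where $m_0(\Theta(t,x))=0$, the term $\bar h(x-\mu(t,x))$ is read as $\bar h(+\infty)=0$.
\end{theorem}

Taking for $\bar h$ the profile of Leyvraz gives the main theorem of \cite{LNV}. We do not use the boundedness, monotonicity or asymptotics of that profile. Both corollaries of \cite{LNV} follow, the second now without any a priori $L^\infty$ estimate.

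\begin{corollary}\label{cor1}
In Theorem~\ref{thm1}, $h(t,\cdot)$ tends to a steady state in $L^1(\R;e^{\alpha x}dx)$ precisely when $m_0$ is almost everywhere equal to a constant.
\end{corollary}

\begin{corollary}\label{cor2}
There is exactly one profile. Every nonnegative $C^1$ solution of \eqref{stat} with finite positive mass is a translate of it.
\end{corollary}

Section~\ref{S.proof} contains the whole proof of Theorem~\ref{thm1}. In Section~\ref{S.stationary} we deduce the corollaries. There we also recover the existence of a profile from the same comparison principle, so that nothing in this paper depends on a result of \cite{Ley05} or \cite{LNV}.

\section{Proof of Theorem~\ref{thm1}}\label{S.proof}

Fix a fibre $\theta+\Z$, and let $Df(\eta):=f(\eta)-f(\eta-1)$ denote the backward difference in the space variable. We call $U=U(\tau,\eta)$, defined for $\tau$ in an interval and $\eta\in\theta+\Z$, a \emph{mass function} if it is nondecreasing in $\eta$, tends to $0$ as $\eta\to-\infty$ for each $\tau$, is $C^1$ in $\tau$, and solves
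\begin{equation}\label{Ueq}
\alpha\,\partial_\tau U=-e^{-\alpha\eta}(DU)^2\,.
\end{equation}
A mass function is nonnegative and nonincreasing in $\tau$, and its translates in $\tau$ are again mass functions. The first two lemmas attach mass functions to $h$ and to $\bar h$. Throughout, $(t,x)$ and $(\tau,\eta)$ are related by \eqref{variables}.

\begin{lemma}\label{L.solution}
Equation \eqref{Geq} has a unique solution for $\tau\ge1$ with $G(1,\cdot)=h_0/\alpha$. Moreover,
\begin{equation}\label{Udef}
U(\tau,\eta):=\alpha\sum_{j\ge0}e^{\alpha(\eta-j)}G(\tau,\eta-j)
\end{equation}
is a mass function with $DU(\tau,\eta)=e^{\alpha x}h(t,x)$ and $U(1,+\infty)=m_0(\theta)$.
\end{lemma}

\begin{proof}
Let $C:=\sup h_0/\alpha$ and replace both squares in \eqref{Geq} by the Lipschitz function $s\mapsto(\min\{s_+,C\})^2$. Picard's theorem gives a global solution in the space of bounded Borel functions of $\eta$. The modified right-hand side is nonnegative where $G\le0$ and nonpositive where $G\ge C$. Hence $0\le G\le C$, and $G$ solves \eqref{Geq}. Uniqueness follows from Gronwall's lemma in $\ell^\infty(\theta+\Z)$.

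Since $G$ and $\partial_\tau G$ are bounded, we have $U(\tau,-\infty)=0$ and may differentiate \eqref{Udef} term by term. By \eqref{Geq} the resulting sum telescopes to $\partial_\tau U=-\alpha e^{\alpha\eta}G^2$. This is \eqref{Ueq}, because $DU=\alpha e^{\alpha\eta}G=e^{\alpha x}h\ge0$. The value of $U(1,+\infty)$ is the definition of $m_0(\theta)$.
\end{proof}

\begin{lemma}\label{L.profile}
Let $\bar h$ be a profile and $\Phi(x):=\int_{-\infty}^xe^{\alpha y}\bar h^2(y)\,dy$. Then $\Phi(+\infty)=1$, and for every $m>0$
\begin{equation}\label{Vdef}
V(\tau,\eta):=m\,\Phi\Big(\eta-\frac{\ln(m\tau)}{\alpha}\Big)\,,\qquad\tau>0\,,
\end{equation}
is a mass function with $DV(\tau,\eta)=e^{\alpha x}\bar h(x-\alpha^{-1}\ln m)$.
\end{lemma}

\begin{proof}
We first integrate \eqref{stat}, in the spirit of \cite[Lemma~4.1, Step~1]{LNV}. With $f:=e^{\alpha x}\bar h$ and $g:=e^{\alpha x}\bar h^2=e^{-\alpha x}f^2$, equation \eqref{stat} reads $f'=Dg$. Thus $f(x)-\int_{x-1}^xg$ is constant. On $[0,\infty)$ we have $f'\le f^2$, so
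\[
f(x)\le f(y)\exp\Big(\int_y^xf\Big)\le e\,f(y)\,,\qquad 0\le y\le x\,.
\]
Integration in $y$ gives $xf(x)\le e$. Therefore $f$ and $g$ vanish at $+\infty$, and $f(x)=\int_{x-1}^xg$. By Tonelli's theorem $\int_\R g=\int_\R f=1$. Hence $\Phi(+\infty)=1$ and
\[
D\Phi(z)=e^{\alpha z}\bar h(z)\,,\qquad \Phi'(z)=e^{-\alpha z}\big(D\Phi(z)\big)^2\,.
\]
At $z=\eta-\alpha^{-1}\ln(m\tau)=x-\alpha^{-1}\ln m$, the first identity gives the formula for $DV$. The second gives $\alpha\partial_\tau V=-(m/\tau)\Phi'(z)=-e^{-\alpha\eta}(DV)^2$.
\end{proof}

\begin{lemma}\label{L.comparison}
Let $U_1,U_2$ be mass functions for $\tau\ge\tau_0$, and let $\eps\ge0$. If $U_1\le U_2+\eps$ at time $\tau_0$, then $U_1\le U_2+\eps$ at all times $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
It suffices to treat $\eps>0$. Put $W:=U_1-U_2-\eps$. For all sufficiently negative $\eta$ we have $W(\tau,\eta)\le U_1(\tau_0,\eta)-\eps\le0$ for every $\tau\ge\tau_0$. By \eqref{Ueq},
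\[
\partial_\tau W(\tau,\eta)+r\,W(\tau,\eta)=r\,W(\tau,\eta-1)\,,\qquad
r:=\alpha^{-1}e^{-\alpha\eta}(DU_1+DU_2)(\tau,\eta)\ge0\,.
\]
If $W(\cdot,\eta-1)\le0$, then $W(\tau,\eta)\exp(\int_{\tau_0}^\tau r)$ is nonincreasing in $\tau$, and so $W(\cdot,\eta)\le0$. The claim follows by induction on $\eta$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm1}}]
Consider a fibre with $m:=m_0(\theta)\in(0,\infty)$, and let $U$ and $V$ be given by \eqref{Udef} and \eqref{Vdef}. Both take values in $[0,m]$.

\medskip
{\it Step 1: The mass functions converge.} We claim that
\begin{equation}\label{uniform}
d(\tau):=\sup_{\eta\in\theta+\Z}|U(\tau,\eta)-V(\tau,\eta)|\longrightarrow0\qquad\text{as }\tau\to\infty\,.
\end{equation}
Given $\eps>0$, choose $\eta_\pm\in\theta+\Z$ with $U(1,\eta_-)\le\eps$ and $U(1,\eta_+)\ge m-\eps$. For fixed $\eta$, the value $V(\tau,\eta)$ tends to $m$ as $\tau\to0$ and to $0$ as $\tau\to\infty$. So there are $a,b>0$ with $V(a,\eta_-)\ge m-\eps$ and $V(b,\eta_+)\le\eps$. Then
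\[
V(b,\eta)-\eps\le U(1,\eta)\le V(a,\eta)+\eps\qquad\text{for all }\eta\in\theta+\Z\,.
\]
Indeed, the lower bound holds because $V(b,\eta)\le\eps$ for $\eta\le\eta_+$ and $U(1,\eta)\ge m-\eps$ for $\eta\ge\eta_+$. The upper bound holds because $U(1,\eta)\le\eps$ for $\eta\le\eta_-$ and $V(a,\eta)\ge m-\eps$ for $\eta\ge\eta_-$. Lemma~\ref{L.comparison} now gives
\begin{equation}\label{trap}
V(\tau+b-1,\eta)-\eps\le U(\tau,\eta)\le V(\tau+a-1,\eta)+\eps\,,\qquad\tau\ge1\,.
\end{equation}
For fixed $c$, replacing $\tau$ by $\tau+c$ in \eqref{Vdef} moves the argument of $\Phi$ by $\alpha^{-1}\ln(1+c/\tau)$, which tends to $0$. Also, $\Phi$ is uniformly continuous, being continuous, monotone and bounded. Thus \eqref{trap} implies $\limsup_{\tau\to\infty}d(\tau)\le\eps$, which proves \eqref{uniform}.

\medskip
{\it Step 2: The densities converge.} This is Scheff\'e's argument \cite{Sch47}. By Lemmas~\ref{L.solution} and~\ref{L.profile}, the error on the fibre is
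\[
E(t,\theta):=\sum_{x\in\theta-t+\Z}e^{\alpha x}\big|h(t,x)-\bar h(x-\mu(t,x))\big|
=\sum_{\eta\in\theta+\Z}|DU-DV|(\tau,\eta)\,.
\]
Since $DU\ge0$ and $\sum_\eta DU\le m=\sum_\eta DV$, we have
\[
E(t,\theta)\le2\sum_\eta(DV-DU)_+\le2\sum_\eta\min\{DV,2d(\tau)\}\le2m\,.
\]
Let $N\in\N$. Bound the minimum by $2d(\tau)$ at the $2N+1$ points where $-N<\eta-\alpha^{-1}\ln(m\tau)\le N+1$, and by $DV$ elsewhere. The two tails telescope, and we get
\[
E(t,\theta)\le4(2N+1)\,d(\tau)+2m\big(\Phi(-N)+1-\Phi(N)\big)\,.
\]
Letting first $t\to\infty$ and then $N\to\infty$ shows that $E(t,\theta)\to0$.

\medskip
{\it Step 3: Integration over the fibres.} If $m_0(\theta)=0$, then $U\equiv0$ and $E(\cdot,\theta)\equiv0$. The set where $m_0=\infty$ is null. So for almost every $\theta$ we have $E(t,\theta)\to0$ and $E(t,\theta)\le2m_0(\theta)$. By Tonelli's theorem and dominated convergence,
\[
\int_\R e^{\alpha x}\big|h(t,x)-\bar h(x-\mu(t,x))\big|\,dx=\int_0^1E(t,\theta)\,d\theta\longrightarrow0\,.\qedhere
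\]
\end{proof}

\section{Existence and uniqueness of stationary solutions}\label{S.stationary}

The next statement is due to Leyvraz \cite{Ley05}, who obtained much more detailed information. We derive it as a monotone limit. Let $h_*(x):=e^{-\alpha x}\mathbf 1_{[0,1)}(x)$, an initial datum for which $m_0\equiv1$.

\begin{lemma}\label{L.existence}
A profile exists.
\end{lemma}

\begin{proof}
Let $U$ be the mass function \eqref{Udef} for $h_0=h_*$ on the fibre $\Z$. For $n\in\N$,
\[
U_n(\tau,k):=U(1+e^{\alpha n}\tau,k+n)\,,\qquad\tau\ge0\,,\ k\in\Z\,,
\]
is a mass function with $U_n(0,k)=\mathbf 1_{\{k\ge-n\}}$. With $A:=\alpha(1-e^{-\alpha})^{-2}$, direct substitution shows that $Ae^{\alpha k}/(\tau+Ae^{-\alpha n})$ is a mass function too. Its initial value is $e^{\alpha(k+n)}\ge U_n(0,k)$. Lemma~\ref{L.comparison} yields
\[
U_n\le U_{n+1}\le1\qquad\text{and}\qquad U_n(\tau,0)\le A/\tau\,.
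\]
Let $U_\infty:=\lim_nU_n$. Passing to the limit in the time-integrated form of \eqref{Ueq}, we see that $U_\infty$ is $C^1$ in $\tau\ge0$ and solves \eqref{Ueq}, with $U_\infty(0,\cdot)=1$. The identity $U_{n+1}(\tau,-1)=U_n(e^\alpha\tau,0)$ gives $U_\infty(\tau,-1)=U_\infty(e^\alpha\tau,0)$.

Set $\Psi(x):=U_\infty(e^{-\alpha x},0)$. Then $\Psi(x-1)=U_\infty(e^{-\alpha x},-1)$, and hence
\[
\Psi'=e^{-\alpha x}(D\Psi)^2\,,\qquad 0\le\Psi(x)\le Ae^{\alpha x}\,,\qquad\Psi(+\infty)=1\,.
\]
The function $\bar h:=e^{-\alpha x}D\Psi$ is nonnegative and $C^1$. It satisfies $(e^{\alpha x}\bar h)'=D\Psi'=D(e^{\alpha x}\bar h^2)$, which is \eqref{stat}, and its mass is $\int_\R D\Psi=\int_\R\Psi'=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
If $m_0$ is constant almost everywhere, so is $\mu(t,\cdot)$, with a value independent of $t$, and Theorem~\ref{thm1} applies. Conversely, suppose that $h(t,\cdot)$ converges. Then so does $P(t,x):=\bar h(x-\mu(t,x))$. As $P$ is $1$-periodic in $t$, we get $P(t,\cdot)=P(0,\cdot)$ almost everywhere, for each $t\ge0$. By Lemma~\ref{L.profile},
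\[
\sum_{k\in\Z}e^{\alpha(x+k)}P(t,x+k)=m_0(\Theta(t,x))\,.
\]
Thus the periodic extension of $m_0$ agrees almost everywhere with each of its translates, and is therefore constant almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Existence is Lemma~\ref{L.existence}. By Theorem~\ref{thm1}, the solution with initial datum $h_*$ converges in $L^1(\R;e^{\alpha x}dx)$ to every profile, so there is only one. Finally, replacing $\bar h$ by $\bar h(\cdot-\lambda)$ preserves \eqref{stat} and multiplies the mass by $e^{\alpha\lambda}$. Hence every nonnegative $C^1$ solution with finite positive mass has a translate that is a profile.
\end{proof}

\end{document}
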